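\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\inn}{\mathsf{int}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}

\title{A Near-Optimal Oracle for Hop-Bounded Distances\\ under Many Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a directed graph with $n$ vertices, $m$ edges and real weights. An \emph{$(f,L)$-oracle} receives two vertices $s,t$ and a set $F$ of at most $f$ failed vertices and edges. It returns the minimum weight of an $s$-$t$ walk with at most $L$ edges in $G\setminus F$. The standard tool for this task, the replacement path covering, provably needs exponentially many subgraphs when $f$ and $L$ both grow.

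We give a deterministic $(f,L)$-oracle with size $n^{2+o(1)}$, preprocessing time $(m+n)n^{1+o(1)}$ and query time $n^{o(1)}$ for all $f,L\le n^{o(1)}$. The size and the range of $f$ are optimal. We show that the range of $L$ is optimal too: under the Strong Exponential Time Hypothesis, for $L=n^{\Omega(1)}$, no polynomial preprocessing time yields query time $L^{1-\varepsilon}$ for all constant $f$. The oracle also supports edge insertions. Consequently, a minimum-weight bipartite perfect matching can be re-optimized in subpolynomial time whenever it changes by subpolynomially many edges.
\end{abstract}

\section{Introduction}\label{sec:intro}

A distance sensitivity oracle preprocesses a graph so that distances can be recovered quickly after some vertices or edges fail. For one or two failures, directed weighted graphs have oracles with $\tilde O(n^2)$ size and $\tilde O(1)$ query time~\cite{DTCR08,BK09,DP09}. Harada \textcircled{r} Terao~\cite{HT26} recently gave a simple framework for any number $f$ of edge failures. It lists all replacement distances in optimal or nearly optimal time, and it yields an all-pairs oracle with $O(f^6)$ query time. That oracle keeps a small \emph{shortcut graph} for every possible set of failed tails, so its size grows as $n^{f+2}$.

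An oracle need not list its answers, and one may hope to avoid any exponential dependence on $f$. This is difficult even when the relevant paths have few edges. That case, often called the \emph{hop-short} case, is the basic building block of many multi-failure oracles~\cite{WY13,BCC23,BCCS26}. We study it in the following form.

\begin{center}
\fbox{\parbox{0.94\textwidth}{
\textbf{Hop-Bounded Distance Sensitivity Oracle ($(f,L)$-oracle)}

\textbf{Input:} A directed graph $G=(V,E,w)$ and integers $f$ and $L$.

\textbf{Query:} Vertices $s,t$ and a set $F\subseteq V\cup E$ with $|F|\le f$.

\textbf{Output:} The minimum weight $\dist^{\le L}_{G\setminus F}(s,t)$ of an $s$-$t$ walk in $G\setminus F$ with at most $L$ edges.}}
\end{center}

If $G$ has no negative cycle and some shortest $s$-$t$ path in $G\setminus F$ has at most $L$ edges, the output is the ordinary distance in $G\setminus F$.

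Two combinatorial tools are commonly used in the hop-short case. A \emph{replacement path covering}, introduced by Weimann and Yuster~\cite{WY13}, is a family of subgraphs such that every short replacement path survives in a member that avoids the failures. They constructed one with $\tilde O(fL^f)$ members. Karthik and Parter~\cite{KP24} proved that $\Omega((L/f)^f)$ members can be necessary, and Bil\`o, Choudhary, Cohen and Schirneck~\cite{BCCS26} raised this to $\binom{L+f-1}{f}$. A \emph{fault-tolerant tree}~\cite{CCFK17} stores a path for one pair of vertices and branches on which of its edges fails. It has depth $f$ and degree $L$. Both tools have superpolynomial size already for $f=L=\log^2 n$.

Other exact oracles do not cover this range either. For edge failures in undirected graphs, the oracles of Duan and Ren~\cite{DR22} and of Dey and Gupta~\cite{DG24} have polynomial size, but their query time is superexponential in $f$. The algebraic oracles of van den Brand and Saranurak~\cite{BS19} and of Karczmarz and Sankowski~\cite{KS23} depend polynomially on $f$, but they need small integer weights and at least linear query time. For integer weights of absolute value at most $W$, truncating the polynomials in~\cite{BS19} gives randomized hop-short queries in time polynomial in $f$, $L$ and $W$. This is pseudo-polynomial and gives no speedup for weights as small as $W=n^2$. Haeupler, Long, Roeyskoe and Saranurak~\cite{HLRS26} survey these limitations. They handle polynomially many edge failures in undirected graphs, with a constant-factor approximation.

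\subsection{Our Results}

Table~\ref{tab:results} compares our oracle with the earlier ones.

\begin{table}[t]
\centering\small
\caption{Exact oracles for $f$ failures. $W$ bounds integer weights, and $\omega$ is the matrix multiplication exponent. The first four rows do not bound the number of edges of the path.}\label{tab:results}
\begin{tabular}{@{}lllll@{}}
\toprule
Graph & Hops & Size & Query time & Reference\\
\midrule
undirected & any & $O(fn^4)$ & $f^{O(f)}$ & \cite{DR22}\\
undirected, integer & any & $O(f^4n^2\log (nW))$ & $(f\log (nW))^{O(f^2)}$ & \cite{DG24}\\
directed, integer & any & $\tilde O(Wn^3)$ & $\tilde O(Wnf^{\omega})$ & \cite{BS19}\\
directed, real & any & $2^{O(f)}n^{f+2}$ & $O(f^6)$ & \cite{HT26}\\
\midrule
directed, real & $L$ & $\tilde O(fL^fn^2)$ & $\tilde O(f^2L^f)$ & \cite{WY13}\\
directed, real & $L$ & $n^2L^{O(f)}$ & $\mathrm{poly}(f,\log n)$ & \cite{CCFK17}\\
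directed, real & $L$ & $n^2\,2^{O(\sqrt{\log n\log(fL\log n)})}$ & $2^{O(\sqrt{\log n\log(fL\log n)})}$ & \textbf{Theorem~\ref{thm:main}}\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
Let $1\le f\le n$ and $2\le L\le n$, and put $\Gamma=2^{\sqrt{\log n\,\log(fL\log n)}}$. Every directed real-weighted graph has a deterministic $(f,L)$-oracle with size $n^2\,\Gamma^{O(1)}$, preprocessing time $n(m+n)\,\Gamma^{O(1)}$ and query time $\Gamma^{O(1)}$. A query may also insert up to $f$ weighted edges, and it returns an optimal walk.
\end{theorem}

We have $\Gamma=n^{o(1)}$ whenever $f,L\le n^{o(1)}$. The size is then optimal up to a subpolynomial factor, since the answers for $F=\emptyset$ already identify an arbitrary bipartite graph whose edges all go from one side to the other. The preprocessing time matches, up to the same factor, the $\tilde O(mn+n^2)$ bound of Bernstein and Karger~\cite{BK09} for a single failure. The theorem also handles polynomially many failures and hops. For every $\varepsilon>0$ it gives size $O(n^{2+\varepsilon})$ and query time $O(n^{\varepsilon})$ as long as $f,L\le n^{c\varepsilon^2}$, where $c>0$ is an absolute constant.

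Theorem~\ref{thm:main} is one point on the following trade-off.

\begin{theorem}\label{thm:tradeoff}
Let $1\le k\le\log n$ be an integer, and put $B=n^{1/k}fL\log n$. There is an oracle as in Theorem~\ref{thm:main} with size $n^2L^kB^{O(1)}$, preprocessing time $n(m+n)L^{2k}B^{O(1)}$ and query time $(2f)^{3k}B^{O(1)}$. The constants in the exponents of $B$ are absolute.
\end{theorem}

Subpolynomial query time requires $f\le n^{o(1)}$, because the query has to be read. Under the Strong Exponential Time Hypothesis (SETH), the restriction on $L$ is also necessary.

\begin{theorem}\label{thm:lower}
Assume SETH. For all constants $\gamma,\varepsilon\in(0,1)$ and $C\ge1$ there is a constant $f$ such that, for $L=\lfloor n^\gamma\rfloor$, no $(f,L)$-oracle has preprocessing time $O(n^C)$ and query time $O(L^{1-\varepsilon})$. This holds even for acyclic graphs with nonnegative polynomial integer weights and fixed $s$ and $t$.
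\end{theorem}

Together, the theorems locate the threshold for every unbounded $f\le n^{o(1)}$. For $L\le n^{o(1)}$, subpolynomial query time is possible with almost quadratic size. For $L=n^\gamma$, it is impossible with any polynomial preprocessing time. Section~\ref{sec:further} gives an application to weighted matching.

Our upper bounds concern walks with at most $L$ edges. We do not obtain them for ordinary distances whose shortest paths are polynomially long, and Theorem~\ref{thm:lower} does not rule them out for that problem.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E,w)$ be a simple directed graph with $n\ge4$. Negative weights and negative cycles are allowed. Weights are only added and compared, and each occupies one word. The function $\log$ has base two. We write $G\setminus F$ for the graph obtained by deleting the vertices and edges in $F$. Inserted edges must join vertices that have not failed, and a weight change is a failure together with an insertion.

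An \emph{$h$-walk} is a walk $Q=\langle x_0,\dots,x_h\rangle$ with exactly $h$ edges. Its \emph{interior} is the set $\inn(Q)=\{x_1,\dots,x_{h-1}\}$. A \emph{pair} is an element of $V\times V$. For two $h$-walks with the same first and last vertex, we write $Q\prec R$ if $Q$ has smaller weight, or if the weights are equal and the vertex sequence of $Q$ is lexicographically smaller. This is a total order on such walks.

\begin{definition}[Canonical walk]
An $h$-walk from $u$ to $v$ is \emph{$F$-canonical} if it is the $\prec$-least $h$-walk from $u$ to $v$ in $G\setminus F$.
\end{definition}

Replacing a subwalk by a $\prec$-smaller one with the same ends and number of edges makes the whole walk $\prec$-smaller. Hence every subwalk of an $F$-canonical walk is $F$-canonical.

Let $X(F)$ consist of the failed vertices and both endpoints of every failed edge. Thus $|X(F)|\le 2f$.

\begin{lemma}\label{lem:survive}
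Let $h\ge2$, and let $Q$ be an $h$-walk in $G$ whose ends have not failed and whose interior is disjoint from $X(F)$. Then $Q$ lies in $G\setminus F$. If moreover $Q\preceq R$ for an $F$-canonical $h$-walk $R$ with the same ends, then $Q=R$.
\end{lemma}

\begin{proof}
No vertex of $Q$ has failed. Every edge of $Q$ has an endpoint in $\inn(Q)$, so no edge of $Q$ has failed. The second statement follows from the minimality of $R$.
\end{proof}

\section{Our Algorithm}\label{sec:algo}

We first outline the construction. As in~\cite{HT26}, a query is answered in a small shortcut graph, whose edges stand for walks with no internal vertex in the shortcut graph. In~\cite{HT26} its vertex set consists of $s$, $t$ and the failed tails, and this requires a separate graph for each failure set. We add a small number of \emph{hubs} that depend on $F$. We show that the canonical walks which avoid these hubs all belong to one table of almost quadratic size.

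To build the table, we route many pairs simultaneously. For a set $\cP$ of pairs, we choose a few hubs and one walk per pair. Each chosen walk is at least as good as every hub-free candidate for its pair, and each vertex is interior to at most a $1/K$ fraction of the chosen walks (Section~\ref{subsec:route}). If the walk chosen for a pair is destroyed, then the pair belongs to the small set of pairs routed through some vertex $x\in X(F)$. We prepare for this by recursing on that set, for every vertex $x$ (Section~\ref{subsec:tree}).

The depth of this recursion is the source of the improvement. A fault-tolerant tree makes progress by using up one failure per level, so it has depth $f$. Our recursion makes progress by shrinking the set of pairs, so it has depth $\log_K n^2$ regardless of $f$. It remains to supply a short list of candidate walks for each pair. We obtain these by extending the walks in the table one edge at a time (Section~\ref{subsec:build}).

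The idea of limiting the number of stored paths through a vertex, and treating a few vertices separately to achieve this, comes from the dynamic shortest path algorithms of Abraham, Chechik and Krinninger~\cite{ACK17} and of Probst Gutenberg and Wulff-Nilsen~\cite{PW20}. Those algorithms recompute the destroyed paths after a deletion, whereas we precompute their replacements recursively. The exponential weights below are standard in low-congestion routing~\cite{AAFPW97}.

\subsection{Routing with Low Congestion}\label{subsec:route}

Put $\lambda=\lceil\log(8n)\rceil$, and fix $h$ with $2\le h\le L$. In this subsection and the next, every pair $p=(u,v)$ comes with a set $\cR(p)$ of $h$-walks from $u$ to $v$, called its \emph{candidates}.

\begin{lemma}\label{lem:route}
Let $p_1,\dots,p_N$ be a list of pairs, possibly with repetitions. Let $T\ge1$ be an integer, and let $M=2+\sum_i|\cR(p_i)|$. In $(N+M)(TL\log(nNM))^{O(1)}$ time we can compute a set $H\subseteq V$ with $|H|\le T(T\ln M+1)$, and $Q_i\in\cR(p_i)\cup\{\bot\}$ for each $i$, such that the following hold.
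\begin{enumerate}
\item[(a)] If $R\in\cR(p_i)$ and $\inn(R)\cap H=\emptyset$, then $Q_i\ne\bot$ and $Q_i\preceq R$.
\item[(b)] Every vertex lies in $\inn(Q_i)$ for at most $\lambda\lceil N/T\rceil$ indices $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=\lceil N/T\rceil$, and split the list into at most $T$ batches of at most $b$ entries. Start with $H=\emptyset$ and process the batches in order. At the start of a batch, let $c(x)$ be the number of previously chosen walks that have $x$ in their interior, and put
\[
y(x)=2^{\lfloor c(x)/b\rfloor},\qquad Y=\sum_{x\in V}y(x).
\]
Call a candidate $R$ of an entry in the batch \emph{heavy} if $\sum_{x\in\inn(R)}y(x)\ge Y/T$, and \emph{light} otherwise. The batch is processed in two steps.
\begin{enumerate}
\item While some heavy candidate has no interior vertex in $H$, add to $H$ a vertex that is interior to as many such candidates as possible.
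\item For each entry $p_i$ of the batch, let $Q_i$ be its $\prec$-least light candidate, or $\bot$ if there is none.
\end{enumerate}

We first prove (a). After Step~1, every candidate of the batch whose interior avoids $H$ is light. Step~2 therefore chooses a walk that is at least as good. Later batches only enlarge $H$.

Next we bound $|H|$. A random vertex drawn from the distribution $y/Y$ is interior to any given heavy candidate with probability at least $1/T$. Thus each iteration of Step~1 removes at least a $1/T$ fraction of the remaining heavy candidates, and the step ends within $T\ln M+1$ iterations.

For (b), consider the potential $\Phi=\sum_x2^{c(x)/b}$, which is initially $n$. We have $Y\le\Phi$ and $2^{c(x)/b}\le2y(x)$. Let $a(x)\le b$ be the number of walks chosen in the current batch that have $x$ in their interior. Since $2^z-1\le z$ for $z\in[0,1]$, the batch increases $\Phi$ by
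\[
\sum_x2^{c(x)/b}\bigl(2^{a(x)/b}-1\bigr)\le\frac2b\sum_xy(x)a(x)\le\frac2b\cdot b\cdot\frac YT\le\frac{2\Phi}T .
\]
The second inequality holds because the batch chooses at most $b$ walks, all of them light. At the end, $\Phi\le(1+2/T)^Tn<8n$, and so $c(x)\le b\log(8n)\le\lambda b$ for every $x$.

For the running time, we keep only the nonzero counters $c(x)$, in a balanced search tree, and we update $Y$ when they change. All values $y(x)$ and $Y$ are integers below $8n$. Each iteration of Step~1, and Step~2, is implemented by scanning the candidates of the batch.
\end{proof}

\subsection{Congestion Trees}\label{subsec:tree}

Fix the integer $k$ of Theorem~\ref{thm:tradeoff}, and put
\[
K=\lceil n^{2/k}\rceil,\qquad T=2\lambda K,\qquad r=2f\lambda+1 .
\]

\begin{definition}[Congestion tree]
Every node of the tree holds a nonempty set $\cP$ of pairs, a set of hubs, and some stored walks. The root holds $V\times V$. A node is built as follows.
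\begin{itemize}
\item If $|\cP|>T$, the node is \emph{internal}. Apply Lemma~\ref{lem:route} with parameter $T$ to a list containing each pair of $\cP$ once. The resulting set $H$ is the hub set of the node, and the node stores each resulting walk $Q_p\neq\bot$. For every vertex $x$ for which
\[
\cP_x=\{p\in\cP\mid Q_p\ne\bot,\ x\in\inn(Q_p)\}
\]
is nonempty, create a child labeled $x$ that holds $\cP_x$.
\item If $|\cP|\le T$, the node is a \emph{leaf}. For each $p\in\cP$, apply Lemma~\ref{lem:route} with parameter $r$ to the list of $r$ copies of $p$. The node stores all resulting walks, and its hub set is the union of the resulting sets $H$.
\end{itemize}
For a failure set $F$, the root is \emph{active}, and a child of an active node is active if its label belongs to $X(F)$.
\end{definition}

\begin{lemma}\label{lem:shape}
A congestion tree has depth at most $k$. Every pair belongs to at most $2L^k$ nodes and has at most $2rL^k$ stored walks. For every $F$ with $|F|\le f$, at most $2(2f)^k$ nodes are active.
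\end{lemma}

\begin{proof}
At an internal node $|\cP|>T$, so Lemma~\ref{lem:route}(b) gives
\[
|\cP_x|\le\lambda\lceil|\cP|/T\rceil\le2\lambda|\cP|/T=|\cP|/K .
\]
A node at depth $k$ thus holds at most $n^2/K^k\le1$ pairs and is a leaf.

A pair $p$ of an internal node is passed only to the children labeled by $\inn(Q_p)$, and there are fewer than $L$ of these. Hence $p$ belongs to at most $\sum_{i=0}^kL^i\le2L^k$ nodes. Each of them stores at most $r$ walks for $p$.

Finally, an active node has at most $|X(F)|\le2f$ active children, and $\sum_{i=0}^k(2f)^i\le2(2f)^k$.
\end{proof}

The next lemma is the main property of the tree. Notice that its proof does not depend on how many of the failures affect the pair.

\begin{lemma}\label{lem:tree}
Let $|F|\le f$, and let $R\in\cR(p)$ be $F$-canonical. If $\inn(R)$ contains no hub of an active node, then $R$ is stored at an active node.
\end{lemma}

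\begin{proof}
Take a deepest active node that holds $p$. One exists because the root holds every pair. The ends of $R$ have not failed, since $R$ lies in $G\setminus F$.

Suppose the node is internal. By Lemma~\ref{lem:route}(a), it stores a walk $Q_p\preceq R$. If $\inn(Q_p)$ contained a vertex $x\in X(F)$, then the child labeled $x$ would be active and would hold $p$, contrary to our choice. Hence $Q_p=R$ by Lemma~\ref{lem:survive}.

Suppose the node is a leaf. By Lemma~\ref{lem:route}(a), each of the $r$ copies of $p$ received a walk $Q\preceq R$. By Lemma~\ref{lem:route}(b), each vertex is interior to the walks of at most $\lambda$ copies. So $X(F)$ meets the interiors for at most $2f\lambda<r$ copies. The walk of any other copy equals $R$ by Lemma~\ref{lem:survive}.
\end{proof}

\subsection{Constructing All Congestion Trees}\label{subsec:build}

Lemma~\ref{lem:tree} applies only to candidates, and we cannot afford to list all canonical walks as candidates. It suffices to list the ones that avoid the hubs of the trees for smaller $h$.

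Let $\Lambda_1=E$, viewed as a set of $1$-walks. For $h=2,\dots,L$, the preprocessing algorithm does the following.
\begin{enumerate}
\item For each pair $(u,v)$, let $\cR_h(u,v)$ consist of the walks obtained by appending an edge $(z,v)\in E$ to a walk in $\Lambda_{h-1}$ from $u$ to $z$.
\item Build the congestion tree $\cT_h$ for the candidate sets $\cR_h$.
\item Let $\Lambda_h$ be the set of all walks stored in $\cT_h$.
\end{enumerate}
The oracle consists of $\cT_2,\dots,\cT_L$ and the weighted adjacency matrix of $G$. Let $H(F)$ be the union of the hub sets of all nodes of these trees that are active for $F$.

\begin{lemma}\label{lem:complete}
Let $|F|\le f$ and $2\le h\le L$. Every $F$-canonical $h$-walk $R$ with $\inn(R)\cap H(F)=\emptyset$ is stored at an active node of $\cT_h$.
\end{lemma}

\begin{proof}
We use induction on $h$. Let $R'$ be $R$ without its last edge. It is $F$-canonical, and $\inn(R')\subseteq\inn(R)$. If $h=2$, then $R'$ is an edge and belongs to $\Lambda_1$. Otherwise $R'\in\Lambda_{h-1}$ by the induction hypothesis. In both cases $R$ is a candidate for $\cT_h$, and Lemma~\ref{lem:tree} applies.
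\end{proof}

The bound of Lemma~\ref{lem:shape} on the stored walks does not depend on the number of candidates. The table therefore does not grow from one round to the next.

\begin{lemma}\label{lem:cost}
The oracle has size $n^2L^kB^{O(1)}$ and is built in $n(m+n)L^{2k}B^{O(1)}$ time. For every $F$ with $|F|\le f$, we have $|H(F)|\le(2f)^kB^{O(1)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shape}, each $\Lambda_h$ contains at most $2rL^k$ walks per pair. Hence
\[
|\cR_h(u,v)|\le2rL^k\deg^-(v),\qquad \sum_{u,v}|\cR_h(u,v)|\le2rL^knm,
\]
where $\deg^-(v)$ is the in-degree of $v$. Since $f,L\le n$ and $k\le\log n$, every call of Lemma~\ref{lem:route} has $\ln M=O(\log^2n)$. Also $T,r\le B^{O(1)}$.

An internal node has at most $T(T\ln M+1)$ hubs, and a leaf has at most $Tr(r\ln M+1)$ hubs. Both bounds are $B^{O(1)}$. Summing over the active nodes of the $L-1$ trees gives the bound on $|H(F)|$.

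A node with pair set $\cP$ keeps its hubs, at most $r|\cP|$ walks with their weights, and at most $L|\cP|$ child pointers. We sort the walks by pair and the pointers by label. The node takes $|\cP|B^{O(1)}$ words. Since $\sum|\cP|\le2n^2L^k$ over the nodes of one tree, the size bound follows.

By Lemma~\ref{lem:route}, building the node takes $\sum_{p\in\cP}(1+|\cR_h(p)|)B^{O(1)}$ time. Each pair occurs in at most $2L^k$ nodes, so one tree takes $2L^k(n^2+2rL^knm)B^{O(1)}$ time. This also covers the generation of its candidates.
\end{proof}

\subsection{Proof of Main Theorems}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Lemma~\ref{lem:cost} gives the size and the preprocessing time. Consider a query $(s,t,F)$ with a set $I$ of at most $f$ inserted edges, and let $G'$ be $G\setminus F$ with $I$ added. If $s$ or $t$ has failed, we return $\infty$.

Otherwise, we find the active nodes of all trees by following the labels in $X(F)$ from the roots. Let $A$ consist of $s$, $t$, the endpoints of the edges in $I$, and the vertices of $X(F)\cup H(F)$ that have not failed. We build a shortcut graph $\cS$ on $A$. It may have loops and parallel arcs, and each arc has a weight and a \emph{length}.
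\begin{itemize}
\item Each edge of $G'$ with both endpoints in $A$ gives an arc of the same weight and of length $1$.
\item Each walk $Q$ that is stored at an active node of $\cT_h$, has both ends in $A$, and satisfies $\inn(Q)\cap X(F)=\emptyset$ gives an arc between its ends, of weight $w(Q)$ and length $h$.
\end{itemize}
For $j=0,\dots,L$ and $v\in A$, we compute by dynamic programming the minimum weight of a walk in $\cS$ from $s$ to $v$ with total length exactly $j$. We return the smallest of these values for $v=t$, and we expand the corresponding arcs to obtain the walk.

By Lemma~\ref{lem:survive}, an arc of length $h$ represents an $h$-walk in $G'$. So the returned value is at least $\dist^{\le L}_{G'}(s,t)$.

Conversely, take an optimal $s$-$t$ walk in $G'$ with at most $L$ edges. Removing its inserted edges leaves walks in $G\setminus F$ whose ends lie in $A$. Replace each of them by the $F$-canonical walk with the same ends and the same number of edges. This does not increase the weight. Now cut these canonical walks at every visit to $A$. Each piece $R$ is $F$-canonical and has both ends in $A$. Its interior contains neither a vertex of $A$ nor a failed vertex, so it avoids $X(F)\cup H(F)$.

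If $R$ is a single edge, it is an arc of $\cS$. Otherwise, Lemma~\ref{lem:complete} shows that $R$ is stored at an active node, and again it is an arc of $\cS$. The inserted edges are arcs too. Hence $\cS$ has an $s$-$t$ walk of total length at most $L$ and weight at most $\dist^{\le L}_{G'}(s,t)$.

We have $|A|\le(2f)^kB^{O(1)}$. To build $\cS$, we look up every pair in $A\times A$ at each of the at most $2L(2f)^k$ active nodes. Each lookup, including the test against $X(F)$, takes $B^{O(1)}$ time. The dynamic program scans the arcs $L$ times. The total time is $(2f)^{3k}B^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi=fL\log n$ and $k=\lceil\sqrt{\log n/\log\varphi}\,\rceil$. Then $1\le k\le\log n$ and $n^{1/k}\le\Gamma$. Since $\varphi\le n^3$, we have $\log\varphi\le\sqrt{3\log n\log\varphi}$, and so $\varphi\le\Gamma^2$. It follows that $\varphi^k\le\Gamma\varphi\le\Gamma^3$ and $B\le\Gamma^3$. Both $L$ and $2f$ are at most $\varphi$, so Theorem~\ref{thm:tradeoff} gives the claimed bounds.
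\end{proof}

\section{Further Results}\label{sec:further}

\subsection{The Lower Bound}

In the Orthogonal Vectors problem (OV), we are given two sets of $N$ vectors in $\{0,1\}^d$ and must decide whether some vector of the first set is orthogonal to some vector of the second. We use the following result of Williams~\cite{Wil05}, combined with the sparsification lemma~\cite{IPZ01}. Under SETH, for every $\eta>0$ there is a constant $c$ such that OV with $d=\lceil c\log N\rceil$ has no $O(N^{2-\eta})$-time algorithm.

Splitting one set into small groups in order to tolerate polynomial preprocessing is a standard step; see, for example,~\cite{AWY15,HLNV17}. The part specific to our problem is the next lemma. It uses the hop bound and the convexity of squares to force $f$ separate gadgets to choose the same vector.

\begin{lemma}\label{lem:gadget}
Let $D\ge2$ be a power of two, let $b_1,\dots,b_D\in\{0,1\}^{f\log D}$, and put $L_0=1+f(2D+1)$. In $O(fD^2\log D)$ time we can build an acyclic graph $G$ with $O(fD)$ vertices, including $s$ and $t$, and nonnegative integer weights of size $O(fD^2)$, with the following property. Given $z\in\{0,1\}^{f\log D}$, we can compute in $O(f\log D)$ time a set $F$ of $f$ edges and a number $\theta$ such that $\dist^{\le L_0}_{G\setminus F}(s,t)\le\theta$ if and only if $z$ is orthogonal to some $b_a$.
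\end{lemma}

\begin{proof}
Split the coordinates into $f$ blocks of size $\log D$, and identify a pattern on one block with an integer $o\in\{0,\dots,D-1\}$. The graph is a chain of gadgets joined at vertices $v_0,\dots,v_f=t$. Edges whose weight is not specified have weight zero.

The first gadget has a path $\langle q_{fD},\dots,q_1,q_0=v_0\rangle$. For each $a\in\{1,\dots,D\}$ it has an edge $(s,q_{fa})$ of weight $f(D^2-a^2)$. Choosing $a$ takes $1+fa$ edges from $s$ to $v_0$.

For $1\le i\le f$, gadget $i$ has two paths, $\langle v_{i-1}=g_{i,0},g_{i,1},\dots,g_{i,D}\rangle$ and $\langle p_{i,1},\dots,p_{i,2D}=v_i\rangle$. Whenever the pattern $o$ is orthogonal to block $i$ of $b_a$, it has an edge $(g_{i,o},p_{i,a+o})$ of weight $a^2+D-o$. Crossing the gadget through this edge takes $o+1+(2D-a-o)=2D+1-a$ edges.

Let $z_i$ be the pattern of $z$ on block $i$, and put
\[
F=\{(g_{i,z_i},g_{i,z_i+1})\mid1\le i\le f\},\qquad\theta=fD^2+\sum_{i=1}^f(D-z_i).
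\]
An $s$-$t$ walk in $G\setminus F$ chooses $a_0$ in the first gadget and $(a_i,o_i)$ in gadget $i$, where $o_i\le z_i$. It has $L_0-\sum_{i=1}^f(a_i-a_0)$ edges, and its weight is
\[
\theta+\sum_{i=1}^f(z_i-o_i)+\sum_{i=1}^f(a_i-a_0)^2+2a_0\sum_{i=1}^f(a_i-a_0).
\]
If the walk has at most $L_0$ edges, all three sums are nonnegative. Its weight is then at most $\theta$ exactly when $o_i=z_i$ and $a_i=a_0$ for every $i$. A walk with these choices has exactly $L_0$ edges, and it exists if and only if $z$ is orthogonal to $b_{a_0}$ on every block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\alpha=\gamma/(2C)$ and $\eta=\alpha\varepsilon/2$. Let $c$ be the constant that SETH provides for $\eta$, and let $f=\lceil c/\alpha\rceil+1$. Suppose that the oracle exists for this $f$, and consider an OV instance with $d=\lceil c\log N\rceil$.

Let $D=2^{\lceil\alpha\log N\rceil}$. Then $d\le f\log D$, and we pad all vectors with zeros to dimension $f\log D$. Split the second set into $O(N/D)$ groups of size $D$, repeating vectors if necessary, and apply Lemma~\ref{lem:gadget} to each group.

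Put $n=\lceil L_0^{1/\gamma}\rceil$. Then $L=\lfloor n^\gamma\rfloor$ satisfies $L_0\le L=O(D)$. In each graph, prepend to $s$ a zero-weight path with $L-L_0$ edges and use its first vertex as the source. The graph still has $O(D)$ vertices, which is at most $n$ for large $N$ because $\gamma<1$. Add isolated vertices until it has exactly $n$.

Building and preprocessing all graphs takes $O(N/D)\cdot O(D^2\log D+D^{C/\gamma})=O(N^{3/2}\log N)$ time. We then query each graph once for each vector of the first set. This takes $O(N\cdot(N/D)\cdot D^{1-\varepsilon})=O(N^{2-\alpha\varepsilon})$ time and solves the instance. Since $\eta<1/2$, the total time is $O(N^{2-\eta})$, a contradiction.
\end{proof}

\subsection{Re-optimizing a Weighted Matching}

Changing a matching along an alternating cycle reverses every arc of that cycle in the residual graph. So even a single update of a matching instance can cause many failures and insertions, and an oracle for a constant number of failures does not suffice. Theorem~\ref{thm:main} handles this situation.

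\begin{corollary}\label{cor:matching}
Let $G_0$ be a real-weighted bipartite graph with a given minimum-weight perfect matching $M_0$, and let $2\le\Delta\le n$. Let $\Gamma$ be as in Theorem~\ref{thm:main} with $f=L=\Delta$. In $n(m+n)\Gamma^{O(1)}$ time we can build a read-only structure of size $n^2\Gamma^{O(1)}$ with the following guarantee.

Let $G_1,\dots,G_\ell$ arise from $G_0$ by any sequence of edge insertions, deletions and weight changes. Suppose that each of $G_0,\dots,G_\ell$ has a unique minimum-weight perfect matching $M_i$, and that $\ell+\sum_{i=1}^{\ell}|M_i\triangle M_{i-1}|\le\Delta$. Then all sets $M_i\triangle M_{i-1}$ are computed, online, in $\Gamma^{O(1)}$ total time.
\end{corollary}

\begin{proof}
In the residual graph of a perfect matching, an unmatched edge $e$ is directed from left to right with weight $w(e)$, and a matched edge from right to left with weight $-w(e)$. Its directed cycles are the alternating cycles, and the weight of a cycle is the change in cost caused by flipping it. We build a $(\Delta,\Delta)$-oracle for the residual graph of $M_0$ in $G_0$.

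Suppose that update $i$ concerns the edge $e$. Let $D_i$ be the residual graph of $M_{i-1}$ in $G_{i-1}$, without the arc of $e$. It differs from the preprocessed graph only on edges that have been updated or flipped. Hence it is obtained by at most $\Delta$ failures and $\Delta$ insertions. All its cycles have positive weight, because $M_{i-1}$ is the unique optimum of $G_{i-1}$.

The set $M_i\triangle M_{i-1}$ is a disjoint union of alternating cycles. If one of them avoided $e$, flipping it back would improve $M_i$. Thus this set is empty or is a single cycle through $e$.

Treat a deleted edge as having weight $+\infty$. Let $(a,b)$ be the arc of $e$ with respect to $M_{i-1}$, and let $\rho$ be the weight of this arc after the update. We query the oracle for an optimal walk $P$ from $b$ to $a$ in $D_i$ with at most $\Delta$ edges. Since all cycles of $D_i$ are positive, $P$ is a path. We flip $P$ together with $e$ if $P$ exists and $w(P)+\rho<0$, and otherwise keep the matching.

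If $M_i=M_{i-1}$, no improving cycle exists, and nothing is flipped. Otherwise $M_i\triangle M_{i-1}$ is the unique best cycle through $e$. It has at most $\Delta$ edges, so it is the cycle that we flip. There are at most $\Delta\le\Gamma^{O(1)}$ queries in total.
\end{proof}

In particular, the time is $n^{o(1)}$ whenever $\Delta\le n^{o(1)}$. The bound $\Delta$ is a promise on the input, and the algorithm does not verify it.

Two questions remain. One is whether the query time in Theorem~\ref{thm:main} can be made polynomial in $f$, $L$ and $\log n$. The other is whether almost quadratic size and subpolynomial query time are possible for ordinary distances under $n^{o(1)}$ failures. By Theorem~\ref{thm:lower}, a solution to the latter must use the absence of a hop constraint.

\end{document}
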